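# Thermalon mediated phase transitions at all pressures in Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermalon mediated transitions from anti-de Sitter to de Sitter space in Gauss-Bonnet gravity are believed to stop below a minimum pressure and above a maximum temperature. Both bounds come from ending the family of thermalons at the Nariai limit. We show that the family continues through this limit without any matter, the bubble interior then closing on a cosmological horizon. We prove that in every dimension $d\ge5$, for every coupling $\lambda>0$ and every pressure $P<1/(4\lambda)$, there are thermalons of negative free energy that expand to infinity. There is therefore no minimum pressure. For $d\ge7$ the usual black hole thermalons already suffice. For single-shell thermalons, the transition persists to arbitrarily high temperature if and only if $P\ge-1/(2\lambda)$.

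## 1 Introduction

A gravitational vacuum can decay by quantum nucleation of a bubble, as Coleman and De Luccia showed [1]. It can also decay thermally. The best known example is the Hawking-Page transition from thermal anti-de Sitter (AdS) space to a black hole [2]. Another is the activation of a static but unstable bubble, called a *thermalon* [3, 4].

In higher curvature gravity such a bubble needs no matter, because two branches of the vacuum solution can be joined across an empty shell. Camanho, Edelstein, Giribet and Gomberoff found that these shells mediate transitions between AdS vacua [5, 6]. The mechanism was extended to transitions from AdS to de Sitter (dS) space in [7], where a five-dimensional analysis gave a maximum temperature and a critical coupling.

Hennigar, Mann and Mbarek [8] studied the problem with the cosmological constant treated as a pressure $P$ [9]. In five dimensions they found transitions to asymptotically flat black holes at $P=0$. They also concluded that, for each Gauss-Bonnet coupling $\lambda$, there is a minimum pressure below which no transition occurs. The critical coupling of [7] places it at $\lambda P\simeq-1.138$. Later work added charge [10], Rényi statistics [11] and a graviton mass [12]. In the last case the critical coupling disappears, but the theory has been changed.

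Here we keep the theory fixed and use the same criterion for a transition as [5–8]. There must be a regular thermalon whose free energy $G$ is below that of thermal AdS space, and whose shell is unstable and can reach infinity. For spherical thermalons with one shell we prove the following, **for every $d\ge5$, $\lambda>0$ and $P<1/(4\lambda)$**.

1. The transition occurs over an open range of temperatures, so there is no minimum pressure.
2. If $P\ge-1/(2\lambda)$, it occurs exactly when $T>T_c$, for a critical temperature $T_c>0$.
3. If $P<-1/(2\lambda)$, the temperatures at which it occurs are bounded above.

The range $P<1/(4\lambda)$ is the whole range in which the theory has two distinct vacua.

The key solutions lie beyond the Nariai limit. They were set aside in [8] as requiring exotic matter, which is correct if one keeps the side of the shell containing the black hole. If one keeps the other side, they are regular vacuum solutions. The idea of crossing the Nariai limit by reversing this orientation is due to Gomberoff, Henneaux, Teitelboim and Wilczek [3], who applied it to charged membranes in Einstein gravity. Five-dimensional vacuum shells of both orientations, and their stability, were studied by Garraffo, Giribet, Gravanis and Willison [13]. De Sitter regions behind material walls in AdS appear in [14]. Our contribution is the thermodynamics of the completed family and the proof of statements 1–3.

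In section 2 we obtain the junction conditions and the Euclidean action for either orientation. In section 3 we solve these conditions, establish instability and regularity, and then determine the sign of the free energy. Section 4 contains our conclusions.

## 2 Quadratic Lovelock gravity

We normalize mass, entropy and pressure as in [8]. The Euclidean action is

$$
\mathcal I=-\frac1{(d-2)\Omega_{d-2}}\int d^dx\sqrt{\det g_{\mu\nu}}\left[R+(d-1)(d-2)P+\frac{\lambda\,\mathcal G}{(d-3)(d-4)}\right]+\mathcal I_\partial , \tag{2.1}
$$

where $\mathcal G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $\Omega_{d-2}$ is the volume of the unit sphere. The Myers boundary term $\mathcal I_\partial$ [15] is included at the outer boundary and on both sides of the shell. We write

$$
n=d-1,\qquad \Delta=1-4\lambda P>0,\qquad \Upsilon[g]=P+g+\lambda g^2 .
$$

To avoid assuming that the areal radius is monotonic, we use the proper distance $\ell$, increasing towards the AdS boundary:

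$$
ds^2=N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega_{d-2}^2,\qquad t\sim t+\beta . \tag{2.2}
$$

Let $v=r'$, which may have either sign, and $g=(1-v^2)/r^2$. Define three functions of $r$ and $v$,

$$
\mathcal M=r^n\Upsilon[g],\qquad E=-2r^{n-1}\int_0^{v/r}dx\,\Upsilon'[r^{-2}-x^2],\qquad A=2r^{n-1}\left(\frac1{n-1}+\frac{2\lambda g}{n-3}\right). \tag{2.3}
$$

They satisfy $\partial_v\mathcal M=v\,\partial_vE$. The sectional curvatures of (2.2) are $-N''/N$, $-N'v/(Nr)$, $-v'/r$ and $g$. Inserting them, the bulk action of a smooth region becomes

$$
\beta\int d\ell\,\Big[(N'A)'-N(\partial_r\mathcal M+v'\partial_vE)\Big]=\beta\int d\ell\,\mathcal L+\beta\big[N'A-NE\big], \tag{2.4}
$$

with $\mathcal L=N'E-N(\partial_r\mathcal M-v\,\partial_rE)$. The Myers terms cancel the last bracket at the shell and at the outer boundary.

The $tt$ and $\ell\ell$ field equations are

$$
\partial_r\mathcal M+v'\partial_vE=0,\qquad N\partial_r\mathcal M+N'v\,\partial_vE=0 .
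$$

Unless $r$ is constant, which is the Nariai case, they say that $\mathcal M=M$ is constant and $N\propto v$. This is the Boulware-Deser solution [16],

$$
v^2=f_\pm(r)=1+\frac{r^2}{2\lambda}\left(1\pm\sqrt{\Delta+\frac{4\lambda M_\pm}{r^n}}\right). \tag{2.5}
$$

By a thermalon we mean a solution (2.2) that approaches the AdS vacuum of the "$+$" branch, has no other boundary, and is smooth apart from one empty shell at $r=a$. Subscripts $+$ and $-$ label the outside and the inside.

At the shell $N$ and $r$ are continuous, and so are the momenta

$$
\frac{\partial\mathcal L}{\partial N'}=E,\qquad \frac{\partial\mathcal L}{\partial v}=N'\partial_vE+N\partial_rE .
$$

Since $N\propto v$, the second momentum is $N\,dE/dr$ at fixed $M$. The junction conditions are therefore

$$
E_+=E_-,\qquad \left(\frac{dE_+}{dr}\right)_{M_+}=\left(\frac{dE_-}{dr}\right)_{M_-}. \tag{2.6}
$$

For $v_\pm>0$ these are the conditions of [6, 8], whose momenta $\Pi^\pm$ are proportional to $E(a,\sqrt{f_\pm})$. But $E$ is odd in $v$. The relation $\Pi^+=-\Pi^-$, found in [8] beyond the Nariai limit, is thus the *vacuum* junction condition for $v_-<0$.

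Suppose the interior closes at a horizon $r_h$, where $N=v=0$ and smoothness requires $\beta N'=2\pi$. Taking $N=\sqrt{f_+}$ outside gives

$$
T=\frac1\beta=\frac{v_+(a)}{v_-(a)}\,\frac{f_-'(r_h)}{4\pi}. \tag{2.7}
$$

This is positive both for a black hole horizon with $v_->0$ and for a cosmological horizon with $v_-<0$.

On a solution, (2.4) reduces to $\beta[N'A]$. After the Myers terms are added, the contributions at the shell cancel because $E_+=E_-$. The horizon contributes $-2\pi A(r_h,0)=-S$, whichever type it is, with

$$
S=4\pi r_h^{\,n-1}\left(\frac1{n-1}+\frac{2\lambda}{(n-3)r_h^2}\right). \tag{2.8}
$$

The outer boundary contributes $\beta NE$. We subtract thermal AdS space with the same boundary metric. Since $dE=dM/v$ at fixed $r$, the difference tends to $\beta M_+$. For either orientation, then,

$$
G=M_+-TS . \tag{2.9}
$$

## 3 Gauss-Bonnet thermalons

From now on we choose units with $2\lambda=1$. Put $m=2M$, $y=v/r$ and $u=\Upsilon'[g]$, and define

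$$
z=a^{-2},\qquad h=1+z,\qquad \nu=1-\frac4n,\qquad q=1+\nu z .
$$

On either side of the shell we have

$$
u=h-y^2,\qquad m=a^n(u^2-\Delta),\qquad E=-2a^{n-1}\left(hy-\tfrac13y^3\right). \tag{3.1}
$$

The exterior has $u_+<0$ and $y_+>0$. As $y_+\ne y_-$, the first junction condition reads

$$
y_+^2+y_+y_-+y_-^2=3h . \tag{3.2}
$$

For the second, differentiating (3.1) at fixed $m$ gives

$$
a\frac{d}{da}\left(hy-\tfrac13y^3\right)=-z\left(y+\frac hy\right)+\frac n4\left(y^3-2hy+\frac{h^2-\Delta}{y}\right).
$$

We equate the values on the two sides, divide by $y_+-y_-$ and use (3.2). With $D=h-y_+y_-$, the result is $zD+\frac n4(\Delta-hD)=0$, or

$$
D=\frac\Delta q . \tag{3.3}
$$

Equation (3.2) also gives

$$
(y_+-y_-)^2=3D,\quad (y_++y_-)^2=4h-D,\quad u_++u_-=-D,\quad u_+u_-=D(D-3h). \tag{3.4}
$$

A regular interior must have $u_->0$. If $y_-\ge0$, this follows from $D\le h$ and the last relation. If $y_-<0$, the radius grows as we move into the interior, which can then close only at a horizon. There $u=1+r_h^{-2}>0$, and $u$ cannot change sign because $u=0$ is a curvature singularity.

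It follows that $D<3h$ and $y_+>|y_-|$, which fixes all signs:

$$
y_\pm=\frac{\bar s\pm s}2,\qquad u_\pm=-\frac{D\pm s\bar s}2,\qquad s=\sqrt{3D},\qquad \bar s=\sqrt{4h-D}. \tag{3.5}
$$

Roots of the squared junction conditions are given for general $d$ in [10]. The form (3.5) retains the orientation.

There is thus at most one thermalon for each $a$. The condition $D<3h$ reads

$$
\Delta<3(1+z)(1+\nu z). \tag{3.6}
$$

It holds on an interval $0<a<a_1$, with $a_1=\infty$ if $\Delta\le3$ and $a_1$ finite if $\Delta>3$.

### 3.1 Stability

Fix $m_\pm$ at the values belonging to a static shell of radius $a_\star$, and let the shell move in Lorentzian signature. Its equation of motion is (3.2), with $h=1+z+\dot a^2/a^2$ and $y_\pm^2=h-u_\pm$ [6, 13]. Here $u_\pm=\mp\sqrt{\Delta+m_\pm/a^n}$ is real and nonzero for all $a\ge a_\star$.

By (3.5), $m_+>m_-$, so $D=|u_+|-|u_-|$ stays positive. The relations (3.4) still hold. They have the real solution $y_+-y_-=\sqrt{3D}$, $y_++y_-=(u_--u_+)/\sqrt{3D}$, and yield

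$$
\frac{\dot a^2}{a^2}=K(z)-1-z,\qquad K=\frac{a^n\left(|u_+|^3+|u_-|^3\right)}{3(m_+-m_-)} . \tag{3.7}
$$

For $B=\sqrt{\Delta+m/a^n}$, with $m$ of either sign, we have

$$
z\frac{d}{dz}(a^nB^3)=\frac n4a^n(B^3-3\Delta B),
$$

$$
z^2\frac{d^2}{dz^2}(a^nB^3)=\frac{na^n}{16B}\left[(n-4)B^4+12\Delta B^2+3n\Delta^2\right].
$$

The first identity gives $zK'=\frac n4(K-\Delta/D)$. At $a_\star$ we have $K=1+z$ and $\Delta/D=q$, so $K'=1$. The second identity shows that $K$ is strictly convex. The right side of (3.7) therefore has a nondegenerate double zero at $a_\star$ and is positive elsewhere.

Every thermalon is thus dynamically unstable, and an expanding shell meets no turning point. At large radius $\dot a\propto a^{1+n/2}$, so the shell reaches infinity in finite proper time. If $y_-$ starts out negative, it changes sign where $f_-=-\dot a^2<0$, after the shell has crossed the cosmological horizon.

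### 3.2 Horizons and thermodynamics

We now return to static shells and differentiate $E_+=E_-$ along the family. The terms in $da$ cancel by the second junction condition, leaving $dm_+/y_+=dm_-/y_-$. Hence

$$
\frac{dm_\pm}{da}=\frac{y_\pm}{s}\frac{d\mu}{da},\qquad \mu=m_+-m_-=a^nDs\bar s . \tag{3.8}
$$

Direct differentiation gives

$$
\frac{d\ln\mu}{d\ln a}=n-\frac{4z}{4h-D}+\frac{4\nu z}{q}\,\frac{3h-D}{4h-D}>0 ,
$$

because $D<3h$ implies $4h-D>z$, and $n\ge4$. Both masses vanish as $a\to0$. So $m_+$ is positive and increasing, while $dm_-/da$ has the sign of $y_-$.

The horizons of the interior solve $F(r_h)=m_-$, where

$$
F(r)=r^n\left[(1+r^{-2})^2-\Delta\right],
$$

and $f_-(r)>0$ exactly where $F(r)>m_-$. At the shell,

$$
F(a)-m_-=a^ny_-^2(h+u_-),\qquad F'(a)=na^{n-1}(hq-\Delta)=na^{n-1}q\,y_+y_- . \tag{3.9}
$$

For $\Delta\le1$ the function $F$ is increasing, and $y_->0$ always. For $\Delta>1$ it has a single maximum at the Nariai radius $r_N$, where $hq=\Delta$, and then falls to $-\infty$. Note that $r_N<a_1$. There are three cases.

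**Black hole thermalons ($y_->0$).** Here $m_->0$, which excludes a smooth centre. A horizon $r_h<a$ exists precisely when $m_->F(0)$. For $d\ge6$ we have $F(0)=0$, so there is no restriction and we set $a_0=0$.

For $d=5$ we need $a>a_0$, where $m_-(a_0)=F(0)=1$. Such a point exists. If $\Delta>1$, then $m_-$ rises to $F(r_N)>1$. If $\Delta\le1$, then $y_-\ge z/y_+$, and (3.8) shows that $m_-$ grows without bound.

**Cosmological thermalons ($y_-<0$, or $r_N<a<a_1$).** There is exactly one root $r_h>a$, and the interior is the region $a\le r\le r_h$. The function $u^2=\Delta+m_-/r^n$ is monotonic and positive at both ends of this region, so the region is smooth. This remains true when $m_-\le0$.

**The Nariai thermalon ($a=r_N$).** At this point

$$
u_-=h,\qquad u_+=-2h,\qquad y_+^2=3h,\qquad F''=-2na^{n-2}z(1+\nu+2\nu z).
$$

Expanding the first relation in (3.9) to second order, and eliminating $y_-$ with the second, we find from either side that

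$$
\frac{r_h-r_N}{a-r_N}\to J,\qquad J^2=1+\frac{8z(1+\nu+2\nu z)}{3nq^2},\qquad T\to\frac{3naqJ}{8\pi}. \tag{3.10}
$$

Near the limit $f_-\propto(r_h-r_N)^2-(r-r_N)^2$. Setting $r-r_N=(r_h-r_N)\cos\chi$ shows that the interior tends to the cap $0\le\chi\le\arccos(1/J)$ of $S^2\times S^{d-2}$. It is the same cap from both sides.

The thermalons therefore form one connected family, $a_0<a<a_1$. Along it $r_h$ and $S$ increase strictly, since $dm_-/da$ and $F'(r_h)$ have the same sign. Combining $dM_-=f_-'(r_h)\,dS/4\pi$ with (2.7) and (3.8) gives the first law,

$$
dM_+=T\,dS,\qquad dG=-S\,dT . \tag{3.11}
$$

The same argument applies when $P$ varies, because $E$ depends on $M$ and $P$ only through $M-Pr^n$. It gives a closed form for the thermodynamic volume, which was treated numerically in [8]:

$$
V_+=a^n+\frac{y_+}{y_-}\left(r_h^n-a^n\right).
$$

### 3.3 Free energy & phase structure

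The free energy is negative exactly when $\Gamma=TS/M_+$ exceeds one. With $\xi=r_h^{-2}$, equations (2.7) and (2.8) give

$$
2TS=\frac{y_+}{y_-}\,r_hF'(r_h)\,\eta,\qquad \eta=\frac1{1+\xi}\left(\frac1{n-1}+\frac\xi{n-3}\right). \tag{3.12}
$$

Consider first the small end of the family. For $d=5$, both $S$ and $T$ vanish as $a\to a_0$, while $M_+$ stays positive. For $d\ge6$ we have $s\to0$ and $u_\pm^2\to3\Delta/\nu$, so $y_+/y_-$ and $m_+/m_-$ tend to one. Then $m_+\simeq r_h^{n-4}$, $S\propto r_h^{n-3}$ and $\Gamma\to(n-4)/(n-3)$. In every dimension, therefore,

$$
G>0\ \text{ near }a_0,\qquad M_+/S\to\infty\ \text{ as }a\to a_0 . \tag{3.13}
$$

#### 3.3.1 Negative pressure: AdS to dS transitions with no minimum pressure

For each $\Delta>1$ we exhibit a thermalon with $\Gamma>1$.

**Seven or more dimensions.** We use the Nariai thermalon. Define

$$
\alpha=\frac n{n-1},\qquad b=\frac{n-1}{n-3},\qquad \gamma=1+\frac4{3n},
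$$

so that $1<\gamma<b$. Here $m_+=a^nh(4h-q)=3a^n(1+z)(1+\gamma z)$, and (3.10) gives

$$
\Gamma_N=\frac{\alpha\,qJ\,(1+bz)}{(1+z)(1+\gamma z)} . \tag{3.14}
$$

As a check, for $d=5$ the equation $\Gamma_N=1$ becomes $48z^4-120z^3-405z^2-194z-21=0$, with $z=-4\lambda P$. Its only positive root, $z\simeq4.553$, reproduces the threshold of [7, 8].

In general, using $z/(1+\gamma z)<1/\gamma$,

$$
q^2J^2=(1+\nu z)(1+\gamma z)-\frac{32z}{3n^2}>(1+\gamma z)\left(1-\frac{32}{n(3n+4)}+\nu z\right).
$$

We also have the two equivalences

$$
\alpha^2\left(1-\frac{32}{n(3n+4)}\right)>1\iff 6n^2-27n-4>0,
$$

$$
\alpha^2\nu>\frac{\gamma}{b^2}\iff 2n^2-3n-36>0 .
$$

Both inequalities hold for $n\ge6$, and then

$$
\Gamma_N^2>\frac{(1+bz)^2(1+\gamma z/b^2)}{(1+z)^2(1+\gamma z)} .
$$

The numerator exceeds the denominator by

$$
(b-1)\left[\left(2-\frac{\gamma(b+1)}{b^2}\right)z+\left(b+1-\frac{2\gamma}b\right)z^2\right],
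$$

which is positive because $1<\gamma<b$.

Thus $\Gamma_N>1$ at every negative pressure when $d\ge7$. By continuity, the black hole thermalons just below the Nariai radius also have $G<0$.

For $d=5$ and $d=6$, the large-$z$ limit $\Gamma_N^2\to\alpha^2b^2\nu/\gamma$ is less than one. We therefore turn to the cosmological thermalons.

**Bubbles of empty de Sitter space.** Beyond $r_N$ the mass $m_-$ decreases, and it is negative near $a_1$. Indeed $u_-\to0$ there if $\Delta>3$, while $u_-\le h\to1<\sqrt\Delta$ if $1<\Delta\le3$. So exactly one cosmological thermalon has $m_-=0$. For it, $u_-=1+\xi=w$, where $w=\sqrt\Delta$.

Put $x=D/w$, so that $w=xq$. The last two relations in (3.4) give $3h=q(1+x+x^2)$, and hence

$$
y_+=(2x+1)\sqrt{q/3},\qquad y_-=-(x-1)\sqrt{q/3},\qquad m_+=a^nw^2x(x+2),
$$

with $x>1$. Furthermore $r_hF'(r_h)=-4r_h^n\xi w$, and

$$
z-\xi=h-w=\tfrac13q(x-1)^2,\qquad \frac{4z}n=h-q=\tfrac13q(x-1)(x+2).
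$$

In terms of $j=(x-1)/(x+2)\in(0,1)$, these become

$$
\frac{a^2}{r_h^2}=\frac\xi z=1-\frac{4j}n,\qquad \omega\equiv\frac\xi{1+\xi}=\frac{3j(n-4j)}{4(1-j)(1+2j)} .
$$

Substitution in (3.12) gives

$$
\Gamma=n\left(\frac{1-\omega}{n-1}+\frac\omega{n-3}\right)\frac{1-j^2}{(1+2j)^2}\left(1-\frac{4j}n\right)^{1-n/2}. \tag{3.15}
$$

**Six dimensions.** For $n=5$, the condition $\omega<1$ reads $4j^2-11j+4>0$, which forces $j<4/9$. Equation (3.15) becomes

$$
\Gamma=\frac{5(1+j)(4+19j-20j^2)}{16(1+2j)^3(1-4j/5)^{3/2}} .
$$

The binomial series gives $5(1-4j/5)^{-3/2}\ge5+6j+6j^2$. It is therefore enough to show that the following polynomial is positive:

$$
\begin{aligned}
&(5+6j+6j^2)(1+j)(4+19j-20j^2)-16(1+2j)^3\\
&\qquad=4+43j-35j^2-96j^3-126j^4-120j^5 .
\end{aligned}
$$

It is concave for $j\ge0$, and equals $4$ at $j=0$ and $45600/9^5$ at $j=4/9$. It is thus positive on the whole interval. In six dimensions the empty de Sitter bubble has $G<0$ at every negative pressure.

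**Five dimensions.** Now $q=1$ and $x=w$, and (3.15) reduces to

$$
\Gamma=\frac{4(w+2)(2w+1)(3w-2)}{27w^3}.
$$

So $\Gamma>1$ is equivalent to $3w+16/w+16/w^2<44$. The left side is convex, and the inequality holds at $w=1$ and $w=14$. This settles $1<\Delta\le196$.

For example, take $\lambda P=-2$, well below the bound of [7, 8]. Then $w=3$, $a^2=3/10$ and $r_h^2=1/2$. We find $M_+=243/40$ and $TS=49/6$, so $G=-251/120$.

Larger $\Delta$ requires a different member of the family. Since $D=\Delta$, we may use $\theta=s\bar s/\Delta$ as the parameter:

$$
u_\pm=-\frac\Delta2(1\pm\theta),\qquad h=\frac\Delta{12}(\theta^2+3),\qquad k\equiv-\frac{y_+}{y_-}=\frac{3+\theta}{3-\theta}.
$$

The cosmological thermalons are those with $1<\theta<3$ and $h>1$. In five dimensions

$$
r_hF'(r_h)=-4(1+r_h^2-m_-),\qquad \eta=\frac{1+r_h^2/3}{1+r_h^2}<1 .
$$

Whenever $m_-\ge0$, it follows that

$$
2TS=4k\left(1+\tfrac13r_h^2-\eta\,m_-\right)>4k(1-m_-).
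$$

Using $m_\pm=(u_\pm^2-\Delta)/z^2$ and $z=h-1$, we obtain

$$
2z^2G<u_+^2-4k(h^2-u_-^2)-\Delta-4k(1+\Delta-2h). \tag{3.16}
$$

The first two terms combine into a perfect square:

$$
u_+^2-4k(h^2-u_-^2)=\frac{\Delta^2}{36}\left[9(1+\theta)^2-(9-\theta^2)(\theta^2+6\theta-3)\right]=\frac{\Delta^2}{36}\left(\theta^2+3\theta-6\right)^2 .
$$

We choose its root $\theta_0=(\sqrt{33}-3)/2$, which lies between $4/3$ and $3/2$. Then $\Delta/3<h<\Delta/2$ and $u_->\Delta/6$.

For $\Delta\ge36$ these bounds give $h>1$ and $m_->0$, so the thermalon exists and (3.16) applies. The square vanishes and both remaining terms are negative. Hence $G<0$.

The ranges $1<\Delta\le196$ and $\Delta\ge36$ overlap. We have therefore found a thermalon of negative free energy at every negative pressure in every dimension $d\ge5$.

#### 3.3.2 Pressures $P\ge-1/(2\lambda)$: transitions at all high temperatures

This range is $0<\Delta\le3$. It includes AdS, flat and dS interiors, and the family extends to $a=\infty$.

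At large $a$ we have $\mu\simeq a^n\Delta\sqrt{3\Delta(4-\Delta)}$. Since $y_+>s/2$, equation (3.8) gives $m_+>\mu/2$. The horizon radius is $O(a)$. This is immediate for black hole thermalons. For cosmological ones it follows from $F(r_h)=m_-\ge-\Delta a^n$ and $F(r)\simeq-(\Delta-1)r^n$.

Thus $S=O(a^{n-1})$ and $M_+/S\to\infty$. Together with (3.13), this shows that $M_+/S$ attains a positive minimum,

$$
T_c=\min_{a_0<a<\infty}\frac{M_+(a)}{S(a)} . \tag{3.17}
$$

Any thermalon with $T\le T_c$ has $G=S(M_+/S-T)\ge0$.

Conversely, fix $T_0>T_c$ and consider $M_+(a)-T_0S(a)$. This function is positive near both ends of the family and negative somewhere between, so it has a negative interior minimum. There (3.11) gives $(T(a)-T_0)\,dS/da=0$, and so $T(a)=T_0$. The minimum is a thermalon of temperature $T_0$ with $G<0$.

The transition therefore occurs exactly for $T>T_c$. For $P>0$ this agrees with [5, 6]. For $P=0$ it proves the five-dimensional finding of [8] and extends it to all $d$. For $-1/(2\lambda)\le P<0$ it removes the maximum temperature of [7, 8].

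#### 3.3.3 Pressures $P<-1/(2\lambda)$: a bounded range of temperatures

For $\Delta>3$ the family ends at the finite radius $a_1$, where $u_-=0$ and the shell meets the branch singularity of the inner solution. There $y_+=2\sqrt h$, $y_-=-\sqrt h$ and $r_h$ is finite, so $T$ extends continuously to $a_1$.

By (3.13), the thermalons with $G<0$ stay away from $a_0$. Their temperatures are therefore bounded above. By section 3.3.1, such thermalons exist.

Finally, at every pressure $P<1/(4\lambda)$, we have seen that $G$ is positive near $a_0$ and negative somewhere on the family. There is thus an interval of $a$ on which $G<0$ and $dG/da<0$. On it $T$ increases strictly, by (3.11). The transition therefore always occurs over an open range of temperatures. Since $S$ also increases, these thermalons have positive specific heat. This completes the proof of statements 1–3.

## 4 Conclusions

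We have determined all single-shell spherical thermalons of Gauss-Bonnet gravity with $\lambda>0$ and $P<1/(4\lambda)$ that approach the "$+$" vacuum. They form one family, on which the Nariai limit is a regular point where a black hole horizon turns into a cosmological one. Every member is dynamically unstable and can expand to infinity, and at every pressure some members have lower free energy than thermal AdS space.

The minimum pressure of [8] thus depends on two restrictions, to low dimension and to interiors containing a black hole. Lifting either one removes it. The phase structure does change at $P=-1/(2\lambda)$, in every dimension. At and above this pressure the transition occurs at all sufficiently high temperatures, and below it only at bounded ones.

For $P<-1/(2\lambda)$ we have not shown that the allowed temperatures form a single interval, and configurations with several shells could enlarge that set. As in earlier work, our criterion is that of the leading saddle point approximation, and the initial vacuum carries the Boulware-Deser ghost [16]. It would be interesting to compute the fluctuation spectrum of the cosmological thermalons, and to construct them in cubic Lovelock gravity, where both vacua can be free of ghosts [6].

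## References

1. S. Coleman and F. De Luccia, *Gravitational effects on and of vacuum decay*, Phys. Rev. D 21 (1980) 3305.
2. S. W. Hawking and D. N. Page, *Thermodynamics of black holes in anti-de Sitter space*, Commun. Math. Phys. 87 (1983) 577.
3. A. Gomberoff, M. Henneaux, C. Teitelboim and F. Wilczek, *Thermal decay of the cosmological constant into black holes*, Phys. Rev. D 69 (2004) 083520, hep-th/0311011.
4. J. Garriga and A. Megevand, *Decay of de Sitter vacua by thermal activation*, hep-th/0404097.
5. X. O. Camanho, J. D. Edelstein, G. Giribet and A. Gomberoff, *New type of phase transition in gravitational theories*, Phys. Rev. D 86 (2012) 124048, arXiv:1204.6737.
6. X. O. Camanho, J. D. Edelstein, G. Giribet and A. Gomberoff, *Generalized phase transitions in Lovelock gravity*, Phys. Rev. D 90 (2014) 064028, arXiv:1311.6768.
7. X. O. Camanho, J. D. Edelstein, A. Gomberoff and J. A. Sierra-García, *On AdS to dS transitions in higher-curvature gravity*, JHEP 10 (2015) 179, arXiv:1504.04496.
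8. R. A. Hennigar, R. B. Mann and S. Mbarek, *Thermalon mediated phase transitions in Gauss-Bonnet gravity*, arXiv:1512.02611.
9. D. Kastor, S. Ray and J. Traschen, *Enthalpy and the mechanics of AdS black holes*, Class. Quant. Grav. 26 (2009) 195011, arXiv:0904.2765.
10. D. Samart and P. Channuie, *Gravitational AdS to dS phase transition in Einstein-Maxwell-Gauss-Bonnet gravity*, arXiv:2001.06096.
11. *AdS to dS phase transition mediated by thermalon in Einstein-Gauss-Bonnet gravity from Rényi statistics*, arXiv:2012.14828.
12. *Thermalon mediated AdS to dS phase transitions in Einstein-Gauss-Bonnet-massive gravity*, arXiv:2112.14183.
13. C. Garraffo, G. Giribet, E. Gravanis and S. Willison, *Gravitational solitons and $C^0$ vacuum metrics in five-dimensional Lovelock gravity*, arXiv:0711.2992.
14. B. Freivogel, V. E. Hubeny, A. Maloney, R. C. Myers, M. Rangamani and S. Shenker, *Inflation in AdS/CFT*, JHEP 03 (2006) 007, hep-th/0510046.
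15. R. C. Myers, *Higher-derivative gravity, surface terms, and string theory*, Phys. Rev. D 36 (1987) 392.
16. D. G. Boulware and S. Deser, *String-generated gravity models*, Phys. Rev. Lett. 55 (1985) 2656.
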